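\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcounter{prop}[section]
\renewcommand{\theprop}{\thesection.\arabic{prop}}
\newcommand{\npar}{\medskip\par\noindent\refstepcounter{prop}{\bf\theprop.}\ \ }
\newenvironment{mth}[1]{\medskip\par\noindent\refstepcounter{prop}%
{\bf\theprop.\ \ #1~:}\ \itshape}{\medskip\par}
\newenvironment{rem}[1]{\medskip\par\noindent\refstepcounter{prop}%
{\bf\theprop.\ \ #1~:}\ }{\medskip\par}
\newcommand{\pf}{\noindent{\bf Proof~:}\ }
\newcommand{\findemo}{\hfill$\square$\medskip\par}
\newcommand{\comack}{\mathsf{M}^c_k}
\newcommand{\un}{{\bf 1}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ee}{\mathcal{E}}
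\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\widetilde{W}}

\begin{document}

\title{\bf Growth and Poincar\'e series\\of cohomological Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize {\bf Abstract~:} Let $k$ be a field of characteristic $p$ and $G$ be any finite group. We show that the minimal projective resolution of a finitely generated cohomological Mackey functor for $G$ over $k$ either has polynomial growth, or grows like $\lambda_r^n$ up to constant factors. Here $\lambda_r$ is an explicit algebraic integer, and $r$ is the rank of an elementary abelian section of $G$. We also exhibit a $2$-group $G$ for which the algebra of self extensions of the simple functor $S_\un^G$ has a transcendental Poincar\'e series.
\bigskip\par\noindent
{\bf Keywords~:} Cohomological, Mackey functor, complexity, growth, Poincar\'e series.}

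\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $G$ be a finite group. Mackey functors, due to Green (\cite{green}) and Dress (\cite{dress}), axiomatize induction, restriction and conjugation. By the work of Yoshida (\cite{yoshida}) and of Th\'evenaz and Webb (\cite{tw}), the category $\comack(G)$ of cohomological Mackey functors is the module category of a finite dimensional algebra, the endomorphism algebra of $\bigoplus_{H\leq G}k[G/H]$.

For $kG$-modules, the size of minimal resolutions is well understood. Their Poincar\'e series are rational, by the Evens--Venkov theorem (\cite{evens}). Their growth is polynomial, of a degree which is detected on elementary abelian subgroups (Quillen \cite{quillen}, Alperin--Evens \cite{ae}). The search for analogues in $\comack(G)$ was started by Bouc (\cite{bouc}), who determined the groups for which {\em all} functors have polynomial growth. The key case is that of the simple functor $S_\un^G$ of an elementary abelian group $G$ of rank $r\geq1$. For such a group, the series
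$$P_G(t)=\sum_{n\geq0}\dim_k\Ext^n_{\comack(G)}(S_\un^G,S_\un^G)\,t^n$$
is equal to
\begin{equation}\label{known}
\prod_{i=0}^{r-1}\frac1{1-(2^i-1)t^2}\;\;\hbox{if }p=2,\qquad
\prod_{i=0}^{r-1}\frac1{1-t-(p^i-1)t^2}\;\;\hbox{if }p>2 .
\end{equation}
The first formula is Theorem~1.2 of \cite{bouc}. The second was conjectured there, and proved by Bouc and Stancu (\cite{bs}, Proposition~1.4). Since then, Bouc, Stancu and Webb (\cite{bsw}) have decided when $\comack(G)$ is Gorenstein or of finite global dimension. Balmer and Gallauer (\cite{bg}) have described the spectrum of its perfect complexes by means of elementary abelian sections.

These results leave two basic questions. What is the growth of an arbitrary functor, for an arbitrary group~? And is $P_G(t)$ always rational~? This paper answers both. Set $r_0=3$ if $p=2$, and $r_0=2$ if $p>2$. Set $\lambda_r=1$ for $0\leq r<r_0$, and for $r\geq r_0$ set
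$$\lambda_r=\sqrt{2^{r-1}-1}\;\;\hbox{if }p=2,\qquad
\lambda_r=\frac{1+\sqrt{4p^{r-1}-3}}2\;\;\hbox{if }p>2 .$$
Thus $1<\lambda_{r_0}<\lambda_{r_0+1}<\cdots$. For a finitely generated $M$ in $\comack(G)$, let $b_n(M)$ be the dimension of the $n$-th term of its minimal projective resolution. We say that $M$ {\em has rate $1$} if $b_n(M)$ is bounded by a polynomial in $n$. We say that $M$ {\em has rate} $\lambda>1$ if there are constants $c,C>0$ with
$$c\,\lambda^n\leq b_n(M)\leq C\,\lambda^n\qquad\hbox{for all }n\geq0 .$$
The rate, when it exists, is denoted by $\lambda(M)$. The {\em sectional $p$-rank} of $G$ is the largest rank of a Frattini quotient $K/\Phi(K)$, for a $p$-subgroup $K$ of $G$.

\begin{mth}{Theorem}\label{growth}
Let $G$ be a finite group of sectional $p$-rank $s$. Then every finitely generated cohomological Mackey functor $M$ for $G$ over $k$ has a rate, and
$$\lambda(M)\in\{\lambda_0,\lambda_1,\ldots,\lambda_s\}.$$
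Each of these values occurs.
\end{mth}

In particular the {\em intermediate growth} considered in \cite{bouc}, Section~2, never occurs. The main theorem of \cite{bouc} is recovered as the statement that all functors have rate $1$ if and only if $s<r_0$. The number $\lambda(M)$ is the analogue of Avramov's curvature of a module over a local ring (\cite{avramov}).

Next come the analogues of the theorems of Alperin--Evens and of Quillen. When $K$ is a $p$-subgroup of $G$, let $M_K$ be the Mackey functor for $K/\Phi(K)$ given by $H/\Phi(K)\mapsto M(H)$. Let $S_Q^G$ be the simple functor indexed by a $p$-subgroup $Q$ and the trivial module.

\begin{mth}{Theorem}\label{sections}
Let $G$ be a finite group.
\begin{enumerate}
\item For any finitely generated $M$ in $\comack(G)$, the rate $\lambda(M)$ is the maximum of the rates $\lambda(M_K)$, for the $p$-subgroups $K$ of $G$.
\item The rate of $S_Q^G$ is $\lambda_r$, where $r$ is the largest rank of $K/\Phi(K)$, for the $p$-subgroups $K$ such that $\Phi(K)\leq Q\leq K$. In particular, for $S_\un^G$ the integer $r$ is the $p$-rank of $G$.
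\end{enumerate}
\end{mth}

One might expect these asymptotic statements to come from rational formulas extending~(\ref{known}). This is not so, even for $S_\un^G$~:

\begin{mth}{Theorem}\label{transcendental}
Let $p=2$. There is a group $G=(C_2)^9\rtimes(C_4)^5$, described in~\ref{the group}, such that $P_G(t)$ extends to a meromorphic function on the open unit disc, with the unit circle as a natural boundary. In particular $P_G(t)$ is transcendental over $\mathbb{C}(t)$.
\end{mth}

So the rationality question has a negative answer, like the question of Serre and Kaplansky for local rings (Anick \cite{anick}). The irrationality comes here from the Hilbert series of the algebras $k[u,v]/\big(u^\alpha,v^\beta,(u+v)^\gamma\big)$, whose fractal behaviour in positive characteristic was discovered by Han (\cite{han}, see also \cite{teixeira}). We do not know whether $P_G(t)$ can be irrational when $p$ is odd.

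Section~2 recalls the change of group functors and their effect on resolutions. Section~3 shows that, modulo the functors coming from smaller groups, $S_\un^G$ is a direct sum of its own shifts. Section~4 turns this into a recurrence for Ext groups, and proves Theorems~\ref{growth} and~\ref{sections}. Section~5 expresses $P_G(t)$, for some semidirect products, in terms of ordinary group cohomology. Section~6 applies this to prove Theorem~\ref{transcendental}, using a computation of Hilbert series which is carried out in the Appendix.

\section{Change of groups and minimal resolutions}

\npar\label{simples} From now on all Mackey functors are cohomological and finitely generated. We set $\dim M=\sum_{H\leq G}\dim_kM(H)$, and write $\Ext_G$ for $\Ext_{\comack(G)}$. The value of $S_Q^G$ at a $p$-subgroup $K$ is $k$ if $K$ is conjugate to $Q$, and zero otherwise.

When $G$ is a $p$-group, the $S_Q^G$ are all the simple functors, and the multiplicity of $S_Q^G$ as a composition factor of $M$ is $\dim_kM(Q)$. In this case the projective objects are the fixed point functors $FP_V:H\mapsto V^H$ of the permutation modules $V$. The functor $V\mapsto FP_V$ is fully faithful (see \cite{tw}, Section~16, and \cite{bouc}, Section~3).

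\npar\label{functors} For $H\leq G$, the functors $\Res_H^G$ and $\Ind_H^G$ are exact, and adjoint on both sides. For $N\trianglelefteq G$, the exact functor $\rho_{G/N}^G:\comack(G)\to\comack(G/N)$ is defined by $(\rho_{G/N}^GM)(K/N)=M(K)$. It has an exact left adjoint $\imath_{G/N}^G$ and an exact right adjoint $\jmath_{G/N}^G$, with
$$(\imath_{G/N}^GF)(K)=(\jmath_{G/N}^GF)(K)=F(KN/N).$$
For $K\leq L$, the transfer and restriction maps are those of $F$, except that one of them is multiplied by $|L\cap N:K\cap N|$~: the transfer in the case of $\imath$, and the restriction in the case of $\jmath$. These facts are in \cite{bouc}, Section~3. By exactness, the adjunctions extend to Ext groups~:
\begin{equation}\label{adjunction}
\begin{aligned}
\Ext^n_G(M,\Ind_H^GF)&\cong\Ext^n_H(\Res_H^GM,F),\\
\Ext^n_G(M,\jmath_{G/N}^GF)&\cong\Ext^n_{G/N}(\rho_{G/N}^GM,F).
\end{aligned}
\end{equation}
The functor $M_K$ of the introduction is $\rho_{K/\Phi(K)}^K\Res_K^GM$.

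\begin{mth}{Lemma}\label{basic}
The following hold, with constants independent of $n$.
\begin{enumerate}
\item Each of $b_n(M)$ and $\sum_T\dim_k\Ext^n_G(M,T)$, where $T$ runs through the simple functors, is at most a constant multiple of the other.
\item $b_{n+1}(M)\leq C\,b_n(M)$.
\item If $\mathsf{F}$ is one of the functors $\Res$, $\Ind$, $\rho$, $\imath$, then $b_n(\mathsf{F}M)\leq C\,b_n(M)$.
\item Let $G_p$ be a Sylow $p$-subgroup of $G$. Then $M$ has rate $\lambda$ if and only if $\Res_{G_p}^GM$ has rate $\lambda$.
\end{enumerate}
\end{mth}
\pf Assertions~1 and~2 hold over any finite dimensional algebra. The $n$-th term $P_n$ of the minimal resolution satisfies $\Hom(P_n,T)\cong\Ext^n(M,T)$, and $P_{n+1}$ is a projective cover of a submodule of $P_n$.

In Assertion~3, the functor $\mathsf{F}$ is exact and has an exact right adjoint. So it maps projective resolutions to projective resolutions, and the bound follows since there are finitely many indecomposable projective objects.

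Finally, as $M$ is cohomological, the composition $M\to\Ind_{G_p}^G\Res_{G_p}^GM\to M$ of the unit and the counit is multiplication by $|G:G_p|$. Hence $M$ is a direct summand of $\Ind_{G_p}^G\Res_{G_p}^GM$, and Assertion~4 follows from Assertion~3.\findemo

\section{Relations in a quotient of the derived category}

\begin{mth}{Hypothesis}
In this section $G$ is a non trivial $p$-group. We write $S_Q$ for $S_Q^G$, and $S$ for $S_\un^G$.
\end{mth}

\begin{mth}{Notation}
Let $\Dd$ be the bounded derived category of finitely generated objects of $\comack(G)$. Let $\Tt$ be the thick subcategory generated by the functors $\Ind_H^GF$, for proper subgroups $H$, and the functors $\jmath_{G/X}^GF$, for central subgroups $X$ of order $p$, with $F$ arbitrary. The Verdier quotient is denoted by $\Dd/\Tt$.
\end{mth}

\begin{mth}{Lemma}\label{generation}
If $Q$ is not normal in $G$, then $S_Q\in\Tt$. Moreover $\Dd$ is generated by $S$ and $\Tt$ as a thick subcategory.
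\end{mth}
\pf Set $N=N_G(Q)$. The value of $\Ind_N^GS_Q^N$ at $K$ is the sum of the spaces $S_Q^N(N\cap{}^gK)$, for $g\in[N\backslash G/K]$. Since ${}^gK$ is a $p$-group, the equality $N\cap{}^gK=Q$ forces ${}^gK=Q$. Hence $\Ind_N^GS_Q^N\cong S_Q$, which proves the first claim.

Now let $Q\neq\un$ be normal, and let $X\leq Q$ be a central subgroup of $G$ of order $p$. The value of $\jmath_{G/X}^GS_{Q/X}^{G/X}$ at $K$ is $k$ if $KX=Q$, and zero otherwise. So this functor has $S_Q$ as a composition factor exactly once, and its other factors $S_K$ satisfy $|K|<|Q|$. By induction on $|Q|$, every simple functor lies in the thick subcategory generated by $S$ and $\Tt$.\findemo

\npar\label{I} We use the functor studied, for elementary abelian groups, in \cite{bouc} (Propositions~8.7 and~10.1) and \cite{bs} (Section~4). Let $H$ be a subgroup of index $p$ in $G$, and set $I=\Ind_H^GS_\un^H$. Then $I\in\Tt$. Let $\mathcal{X}$ be the set of subgroups of order $p$ not contained in $H$. We have
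$$I(\un)=U=k[G/H]\cong k[x]/(x^p),\qquad I(X)=k\;\;\hbox{for }X\in\mathcal{X},$$
and the other values of $I$ are zero. The transfer $I(\un)\to I(X)$ is the augmentation, with kernel $xU$. The restriction $I(X)\to I(\un)$ has image $x^{p-1}U$.

A functor which vanishes at all non trivial subgroups is determined by its value at $\un$. For $1\leq a\leq p-1$, let $T_a$ be the functor of this kind with value $U/x^aU$. Thus $T_1=S$. The functor $I$ has two distinguished subfunctors~:
\begin{itemize}
\item the subfunctor $T\cong T_{p-1}$, with value $xU$ at $\un$ and zero elsewhere~;
\item the subfunctor $\Sigma$, with value $x^{p-1}U$ at $\un$ and $I(X)$ at each $X\in\mathcal{X}$. It satisfies $I/\Sigma\cong T_{p-1}$.
\end{itemize}

\begin{mth}{Proposition}\label{relation}
In the category $\Dd/\Tt$~:
\begin{enumerate}
\item If $G$ is not elementary abelian, then $S\cong S[-2]$.
\item If $G$ is elementary abelian of rank $r$, and $m=p^{r-1}$, then
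$$S\cong S[-2]^{\oplus(m-1)}\;\;\hbox{if }p=2,\qquad
S\cong S[-2]^{\oplus m}\oplus S[-3]^{\oplus(m-1)}\;\;\hbox{if }p>2 .$$
\end{enumerate}
\end{mth}
\pf 1) The central elements of order dividing $p$ form a proper subgroup of $G$, and we choose $H$ containing it. Then no $X\in\mathcal{X}$ is central, hence none is normal, and $S_X\in\Tt$ by Lemma~\ref{generation}. Each of $\Sigma$ and $I/T$ has $S$ as a composition factor once, and its other factors are of the form $S_X$. So both are isomorphic to $S$ in $\Dd/\Tt$. As $I\cong0$ in $\Dd/\Tt$, we get
$$S\cong I/T\cong T_{p-1}[1]\qquad\hbox{and}\qquad T_{p-1}\cong I/\Sigma\cong S[1].$$
Hence $S\cong S[2]$.

2) Choose any $H$. Then $|\mathcal{X}|=m$. For $X\in\mathcal{X}$, the functor $J_X=\jmath_{G/X}^GS_\un^{G/X}$ has value $k$ at $\un$ and at $X$, with identity transfer and zero restriction, and it vanishes elsewhere. The exact sequence $0\to S_X\to J_X\to S\to0$ gives $S_X\cong S[-1]$ in $\Dd/\Tt$.

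Fix $Y\in\mathcal{X}$. The augmentation at $\un$ and the identity at $Y$ define a surjection $I\to J_Y$. Its kernel $N$ lies in $\Tt$, and fits in an exact sequence
$$0\to T\to N\to\bigoplus_{X\in\mathcal{X}-\{Y\}}S_X\to0 .$$
Therefore
\begin{equation}\label{Tp-1}
T_{p-1}\cong S[-2]^{\oplus(m-1)}\qquad\hbox{in }\Dd/\Tt .
\end{equation}
This settles the case $p=2$.

Suppose that $p>2$. The quotient $N/(N\cap\Sigma)$ has value $xU/x^{p-1}U$ at $\un$ and zero elsewhere, so it is isomorphic to $T_{p-2}$. The surjection $T_{p-1}\to T_{p-2}$ is the composition $T\to N\to N/(N\cap\Sigma)$, hence it is zero in $\Dd/\Tt$. The surjection $T_{p-1}\to S$ factors through it, so it is zero too. Thus the triangles associated to
$$0\to S\to T_{p-1}\to T_{p-2}\to0\qquad\hbox{and}\qquad0\to T_{p-2}\to T_{p-1}\to S\to0$$
split in $\Dd/\Tt$. They give $S\cong T_{p-2}[-1]\oplus T_{p-1}$ and $T_{p-2}\cong S[-1]\oplus T_{p-1}$. Hence $S\cong S[-2]\oplus T_{p-1}[-1]\oplus T_{p-1}$, and we conclude by~(\ref{Tp-1}).\findemo

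\section{The rate of growth}

\npar\label{bounded} Let $(a_n)_{n\in\Z}$ be a real sequence which is zero for $n\ll0$. For $\mu>1$, we call it {\em $\mu$-bounded} if $a_n=O(\mu^n)$. We call it {\em $1$-bounded} if $a_n=O(n^d)$ for some $d$. These conditions are stable under sums and shifts, and under passage to the partial sums of $(|a_n|)$.

Fix a $p$-group $G$ and a functor $M$. For $Y\in\Dd$, set
$$e_n(Y)=\dim_k\Hom_{\Dd}(M,Y[n]).$$
The objects $Y$ for which $\big(e_n(Y)\big)$ is $\mu$-bounded form a thick subcategory of $\Dd$. By Lemma~\ref{basic}, it is the whole of $\Dd$ if and only if $\big(b_n(M)\big)$ is $\mu$-bounded.

\begin{mth}{Proposition}\label{step}
Let $G$ be a non trivial $p$-group, and $M$ be in $\comack(G)$. Suppose that the functors $\Res_H^GM$, for $H<G$, and $\rho_{G/X}^GM$, for $X$ central of order $p$, all have a rate. Let $\mu$ be the largest of these rates.
\begin{enumerate}
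\item If $G$ is not elementary abelian, or has rank less than $r_0$, then $M$ has rate~$\mu$.
\item If $G$ is elementary abelian of rank $r\geq r_0$, and if $\mu<\lambda_r$, then $M$ has rate $\mu$ or $\lambda_r$.
\end{enumerate}
\end{mth}
\pf By~(\ref{adjunction}), the sequence $\big(e_n(Y)\big)$ is $\mu$-bounded for all $Y\in\Tt$. An isomorphism $Y\cong Y'$ in $\Dd/\Tt$ is represented by two morphisms of $\Dd$ whose cones are in $\Tt$. By the long exact sequences, $\big(e_n(Y)-e_n(Y')\big)$ is then $\mu$-bounded.

Set $a_n=e_n(S)$. If $(a_n)$ is $\mu$-bounded, then so is $\big(b_n(M)\big)$, by Lemma~\ref{generation} and~\ref{bounded}. In this case $M$ has rate $\mu$, since the lower bound required when $\mu>1$ is given by Assertion~3 of Lemma~\ref{basic}.

1) By Proposition~\ref{relation}, we have $S\cong0$ in $\Dd/\Tt$ if $|G|=2$, and $S\cong S[-2]$ in the other cases. So $(a_n-a_{n-2})$ is $\mu$-bounded, and hence $(a_n)$ is $\mu$-bounded.

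2) Set $\lambda=\lambda_r$ and $m=p^{r-1}$, and define
$$u_n=a_n+\lambda a_{n-1}\;\;\hbox{if }p=2,\qquad
u_n=a_n+\lambda a_{n-1}+(\lambda-1)a_{n-2}\;\;\hbox{if }p>2 .$$
Note that $0\leq a_n\leq u_n$. We have $\lambda^2=m-1$ if $p=2$, and $\lambda^2=\lambda+m-1$ if $p>2$. Thus $\varepsilon_n=u_n-\lambda u_{n-1}$ is given by
$$\varepsilon_n=\begin{cases}a_n-(m-1)a_{n-2}&\hbox{if }p=2,\\
a_n-m\,a_{n-2}-(m-1)a_{n-3}&\hbox{if }p>2.\end{cases}$$
By Proposition~\ref{relation}, this sequence is $\mu$-bounded. As $\mu<\lambda$, the series $c=\sum_j\varepsilon_j\lambda^{-j}$ converges absolutely, and
$$u_n=c\,\lambda^n-\sum_{j>n}\varepsilon_j\lambda^{n-j}.$$
The last sum is a $\mu$-bounded function of $n\geq0$. If $c=0$, then $(u_n)$ and $(a_n)$ are $\mu$-bounded, and $M$ has rate $\mu$.

If $c\neq0$, then $c>0$ and $u_n\sim c\,\lambda^n$. So $(a_n)$ is $\lambda$-bounded, and Lemma~\ref{generation} gives $b_n(M)=O(\lambda^n)$. On the other hand, Assertions~1 and~2 of Lemma~\ref{basic} give
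$$u_{n+2}\leq C\big(b_{n+2}(M)+b_{n+1}(M)+b_n(M)\big)\leq C'\,b_n(M).$$
Hence $b_n(M)\geq c'\lambda^n$ for large $n$, with $c'>0$. No $b_n(M)$ is zero, for the following ones would be zero too. After decreasing $c'$, the inequality holds for all $n\geq0$, and $M$ has rate $\lambda$.\findemo

\npar\label{existence} We prove the first statement of Theorem~\ref{growth}, together with Assertion~1 of Theorem~\ref{sections}. By Lemma~\ref{basic}, we can assume that $G$ is a $p$-group. We use induction on $|G|$, the trivial group being clear.

Subgroups and quotients of $G$ have sectional rank at most $s$, so the number $\mu$ of Proposition~\ref{step} is defined and belongs to $\{\lambda_0,\ldots,\lambda_s\}$. If $G$ is elementary abelian of rank $s\geq r_0$, then $\mu\leq\lambda_{s-1}<\lambda_s$. In all cases Proposition~\ref{step} shows that $M$ has a rate in $\{\lambda_0,\ldots,\lambda_s\}$.

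By Lemma~\ref{basic}, we have $\lambda(M_K)\leq\lambda(M)$ for all $K$. If $G$ is elementary abelian, equality holds for $K=G$. Otherwise $\lambda(M)=\mu$. By induction, $\mu$ is the rate of a functor $(\Res_H^GM)_K=M_K$, or of a functor $(\rho_{G/X}^GM)_{K/X}$. The latter is the image of $M_K$ by the functor $\rho$ for the quotient $K/X\Phi(K)$, so its rate is at most $\lambda(M_K)$. Thus $\lambda(M)\leq\lambda(M_K)$ for some $K$.\findemo

\begin{mth}{Lemma}\label{elemab}
If $G$ is elementary abelian of rank $r$, then every simple functor $S_Q^G$ has rate $\lambda_r$.
\end{mth}
\pf By~\ref{existence}, we can assume $r\geq r_0$, and it is enough to show that the rate is not smaller than $\lambda_r$. For $Q=\un$, this holds because the series~(\ref{known}) has a pole at $1/\lambda_r$. If $Q\neq\un$, choose $X\leq Q$ of order $p$. By~\ref{functors}, there is an exact sequence
$$0\to\bigoplus_{Q'}S_{Q'}^G\to\imath_{G/X}^GS_{Q/X}^{G/X}\to S_Q^G\to0,$$
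where $Q'$ runs through the complements of $X$ in $Q$. The left term has rate $\lambda_r$, by induction on $|Q|$. The middle term has rate at most $\lambda_{r-1}$, by Lemma~\ref{basic}. The long exact sequences of Ext groups show that the right term cannot have rate smaller than $\lambda_r$.\findemo

\npar We complete the proofs of Theorems~\ref{growth} and~\ref{sections}. Let $G$ be any finite group, and $K$ be a $p$-subgroup. By~\ref{simples}, the functor $(S_Q^G)_K$ has value $k$ at $Q'/\Phi(K)$, for each conjugate $Q'$ of $Q$ with $\Phi(K)\leq Q'\leq K$, and it vanishes elsewhere. These subgroups all have the same order, so $(S_Q^G)_K$ is the direct sum of the corresponding simple functors. Assertion~2 of Theorem~\ref{sections} now follows from Assertion~1 and Lemma~\ref{elemab}.

Finally let $r\leq s$, and let $K/N$ be an elementary abelian section of rank $r$, where $K$ is a $p$-subgroup. Set $M=\Ind_K^G\imath_{K/N}^KS_\un^{K/N}$. By the Mackey formula, $S_\un^{K/N}$ is a direct summand of $\rho_{K/N}^K\Res_K^GM$. Lemmas~\ref{basic} and~\ref{elemab} give $\lambda(M)=\lambda_r$.\findemo

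\section{Self extensions for some semidirect products}

\begin{mth}{Hypothesis}
From now on $p=2$. The series $P_G(t)$ is unchanged by extension of scalars, so we assume that $k=\F_2$.
\end{mth}

\npar\label{presentation} Let $E$ be an elementary abelian $2$-group, written additively, and set $\Ee_E=\Ext^*_E(S_\un^E,S_\un^E)$. For $x\in E-\{0\}$ and $X=\langle x\rangle$, let $\gamma_x\in\Ee_E^2$ be the class of the sequence
\begin{equation}\label{gamma}
0\to S_\un^E\to\imath_{E/X}^ES_\un^{E/X}\to\jmath_{E/X}^ES_\un^{E/X}\to S_\un^E\to0 ,
\end{equation}
which splices the non split extensions between $S_\un^E$ and $S_X^E$. An automorphism $g$ of $E$ maps $\gamma_x$ to $\gamma_{g(x)}$. By Theorem~1.3 of \cite{bouc}, the algebra $\Ee_E$ is generated by the $\gamma_x$, with defining relations
$$\sum_{x\notin H}\gamma_x=0\quad(|E:H|=2),\qquad[\gamma_x+\gamma_y,\gamma_{x+y}]=0\quad(x\neq y).$$
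So the map $f\mapsto\sum_xf(x)\gamma_x$ identifies $\Ee_E^2$ with the space of functions $E\to k$ vanishing at $0$, modulo linear forms. For $E'\leq E$, the relations show that there is an algebra homomorphism $\Ee_E\to\Ee_{E'}$ sending $\gamma_x$ to $\gamma_x$ if $x\in E'$, and to $0$ otherwise. We call it {\em restriction}. In degree $2$ it is the restriction of functions.

\npar Let $0=E_0<E_1<\cdots<E_r=E$ be a maximal flag, and set $X_j=E_j-E_{j-1}$. Let $D_j\subseteq\Ee_{E_j}^2$ be the span of the $\gamma_x$, for $x\in X_j$. It is the space $k^{X_j}/k$ of functions on $X_j$ modulo constants, and has dimension $2^{j-1}-1$. We say that subspaces $M_1,\ldots,M_r$ of $\Ee^2_E$ are {\em adapted} to the flag if restriction to $E_j$ maps $M_j$ isomorphically onto $D_j$, for all $j$.

We write $\mathsf{T}(M)$ for the tensor algebra of $M$, with $M$ in degree $2$. The next lemma is a variant of the constructions of bases in \cite{bouc} and \cite{bs}, and of Kohno's decomposition for pure braid groups (\cite{kohno}).

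\begin{mth}{Lemma}\label{pbw}
If $M_1,\ldots,M_r$ are adapted, then the multiplication map
$\mathsf{T}(M_1)\otimes\cdots\otimes\mathsf{T}(M_r)\to\Ee_E$ is bijective.
\end{mth}
\pf By~(\ref{known}), both sides have the same Poincar\'e series. We prove surjectivity by induction on $r$. Set $H=E_{r-1}$. The presentation shows that the kernel of $\Ee_E\to\Ee_H$ is the ideal generated by $D_r=M_r$. If $x\notin H$ and $y\in H-\{0\}$, the relation $[\gamma_y+\gamma_{x+y},\gamma_x]=0$ gives
$$\gamma_x\gamma_y=\gamma_y\gamma_x+[\gamma_{x+y},\gamma_x]\in\Ee_EM_r .$$
So this kernel is the left ideal $\Ee_EM_r$. By induction, the image $L$ of $\mathsf{T}(M_1)\otimes\cdots\otimes\mathsf{T}(M_{r-1})$ in $\Ee_E$ maps onto $\Ee_H$. Thus $\Ee_E=L+\Ee_EM_r$. By induction on the degree, $\Ee_E=\sum_nLM_r^n$.\findemo

\npar\label{setting} Let $\Ww$ be a direct product of cyclic groups of order $4$. Set $Z=2\Ww$ and $W=\Ww/Z$. Let $A$ be a finite $kW$-module, and set
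$$G=A\rtimes\Ww,\qquad E=A\oplus Z .$$
Then $E$ is an elementary abelian normal subgroup of $G$, and $G/E=W$. An element of $G-E$ has an image of order $4$ in $\Ww$. So {\em every non trivial subgroup of $G$ meets $E$ non trivially}.

\begin{mth}{Proposition}\label{formality}
Suppose that $\Ee_E^2$ has $kW$-submodules $M_1,\ldots,M_r$ which are adapted to a maximal flag of $E$. Let $N_j$ be the component of degree $j$ of $\mathsf{T}(M_1)\otimes\cdots\otimes\mathsf{T}(M_r)$. Then for all $n$
$$\Ext^n_G(S_\un^G,S_\un^G)\cong\bigoplus_{i+j=n}H^i(W,N_j).$$
\end{mth}
\pf Let $R$ be a complex of permutation $kG$-modules such that $FP_R$ is a projective resolution of $S_\un^G$. So the homology of $R$ is $k$ in degree $0$, and $R^K$ is exact for $K\neq\un$. For $H\leq G$, the cohomology of the endomorphism complex $\End^*_{kH}(R)$ is $\Ext^*_H(S_\un^H,S_\un^H)$. Set $C=\End^*_{kE}(R)$. It is a differential graded algebra on which $W$ acts by conjugation, and $H^*(C)=\Ee_E$.

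\medskip
{\bf $\bullet$ First step}. {\em The left hand side is the cohomology of ${\rm RHom}_{kW}(k,C)$.}

Let $F\to k$ be a resolution by finitely generated free $kW$-modules. Then $R\otimes F$ is a complex of permutation $kG$-modules, and $R\otimes F\to R$ is a quasi-isomorphism. If $K\neq\un$, then $X=K\cap E\neq\un$, and $K/X$ embeds in $W$. Each term $F_i$ is free over $k[K/X]$, so
$$(R\otimes F_i)^K=(R^X\otimes F_i)^{K/X}$$
is a direct sum of copies of the exact complex $R^X$. Hence $(R\otimes F)^K$ is exact, and $FP_{R\otimes F}$ is also a projective resolution of $S_\un^G$. So $\Ext^*_G(S_\un^G,S_\un^G)$ is the cohomology of
$$\Hom^*_{kG}(R\otimes F,R)\cong\Hom^*_{kW}(F,C).$$

{\bf $\bullet$ Second step}. {\em In the derived category of $kW$-modules, there is a morphism $\theta:\Ee_E^2[-2]\to C$ inducing the identity on $H^2$.}

The cohomology of the truncation $\tau_{\leq2}C$ is $k$ in degree $0$ and $\Ee_E^2$ in degree~$2$. So it is enough to show that the unit $k\to\tau_{\leq2}C$ has a retraction in the derived category.

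Set $C'=\End^*_{kZ}(R)$, with its action of $\Ww/Z=W$. The inclusion $C\subseteq C'$ is equivariant and preserves the unit. The cohomology of $C'$ is $\Ee_Z$. For $x\in Z-\{0\}$, the subgroup $\langle x\rangle$ is central in $\Ww$, and the sequence~(\ref{gamma}) for $Z$ is the restriction of the analogous sequence for $\Ww$. Hence $\gamma_x\in\Ee_Z^2$ is represented by a $k\Ww$-linear chain map, that is, by a $W$-invariant cocycle of $C'$.

So $H^2(C')$ has a basis represented by invariant cocycles. With the unit, these cocycles define an equivariant quasi-isomorphism $k\oplus\Ee_Z^2[-2]\to\tau_{\leq2}C'$. Thus $k\to\tau_{\leq2}C'$ has a retraction, which we compose with $\tau_{\leq2}C\to\tau_{\leq2}C'$.

\medskip
{\bf $\bullet$ Third step}. Tensor products over $k$ preserve quasi-isomorphisms, and the multiplication of $C$ is equivariant. So the tensor powers of $\theta$ give morphisms
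$$\big(M_1^{\otimes n_1}\otimes\cdots\otimes M_r^{\otimes n_r}\big)[-2(n_1+\cdots+n_r)]\to C$$
in the derived category, which induce the multiplication of $\Ee_E$ in cohomology. By Lemma~\ref{pbw}, their sum is an isomorphism $\bigoplus_jN_j[-j]\to C$. The first step completes the proof.\findemo

\section{A transcendental Poincar\'e series}

\npar\label{the group} In~\ref{setting}, take $\Ww=(\Z/4\Z)^5$. Let $u,v,z_1,z_2,z_3$ be a basis of the space of linear forms on $W$, and set
$$\ell_1=u,\qquad\ell_2=v,\qquad\ell_3=u+v .$$
Take $A=A_1\oplus A_2\oplus A_3$, where $A_i$ has basis $x_i,y_i,c_i$, and $w\in W$ acts by
$$x_i\mapsto x_i+\ell_i(w)c_i,\qquad y_i\mapsto y_i+z_i(w)c_i,\qquad c_i\mapsto c_i .$$
The group of Theorem~\ref{transcendental} is $G=A\rtimes\Ww$. It has order $2^{19}$, and $E$ has rank $14$.

We choose a maximal flag of $E$ with $E_8=Z\oplus\langle c_1,c_2,c_3\rangle$, the subgroups $E_9,\ldots,E_{14}$ being obtained by adding $x_1,y_1,x_2,y_2,x_3,y_3$ in this order. Each $E_j$ is stable under $W$.

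\npar\label{syzygies} Let $\ell,z$ be independent linear forms on an elementary abelian $2$-group $V$. For $a\geq0$, let $\Omega^a(\ell,z)$ be the $kV$-module with basis $e_0,\ldots,e_a,f_0,\ldots,f_{a-1}$, on which $w\in V$ acts by
$$f_j\mapsto f_j,\qquad e_j\mapsto e_j+\ell(w)f_j+z(w)f_{j-1}\qquad(f_{-1}=f_a=0).$$
It is inflated from the Klein four group $\overline V=V/(\Ker\ell\cap\Ker z)$, for which it is the $a$-th syzygy of the trivial module (\cite{benson}, Section~4.3). Counting dimensions, we get two consequences. First
$$\Omega^1(\ell,z)\otimes\Omega^a(\ell,z)\cong\Omega^{a+1}(\ell,z)\oplus(k\overline V)^{\oplus a}.$$
Secondly, the restriction of $\Omega^a(\ell,z)$ to a subgroup of order $2$ of $\overline V$ is the sum of $k$ and a free module of rank $a$. We write $\Omega_i^a$ for the $kW$-module $\Omega^a(\ell_i,z_i)$.

\npar Set $U_i=\langle\ell_i,z_i\rangle$, and let $K_i\leq W$ be the common kernel of the forms in $U_i$. Let $\mathcal{S}$ be the set of intersections of kernels of forms in $U_1\cup U_2\cup U_3$. It contains $W$. Let $\mathcal{S}_i$ be the set of members of $\mathcal{S}$ on which some non zero form of $U_i$ vanishes. The stabilizer in $W$ of an element of $E$ belongs to $\mathcal{S}$. It belongs to $\mathcal{S}_i$ if the component of this element in $A_i$ is not in $\langle c_i\rangle$.

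\begin{mth}{Lemma}\label{adapted}
The module $\Ee_E^2$ has submodules $M_1,\ldots,M_{14}$ adapted to the flag, such that~:
\begin{enumerate}
\item if $j\leq8$, then $M_j$ is trivial of dimension $2^{j-1}-1$~;
\item if $x_i\in X_j$, then $M_j\cong k\oplus\Pi_j$~;
\item if $y_i\in X_j$, then $M_j\cong\Omega_i^1\oplus\Pi_j$.
\end{enumerate}
Here $\Pi_j$ is a permutation module whose point stabilizers are in $\mathcal{S}_i$.
\end{mth}
\pf We must lift $D_j$ equivariantly to $\Ee_E^2$. Let $\delta_x$ denote the characteristic function of $\{x\}$. If $j\leq8$, then $W$ acts trivially on $X_j$, and we take for $M_j$ the span of all the $\gamma_x$ with $x\in X_j$, except one.

In the other cases let $\pi:E\to A_i$ be the projection, and set $Y=\pi(X_j)$. So $Y=x_i+\langle c_i\rangle$ in case~2, and $Y=y_i+\langle x_i,c_i\rangle$ in case~3. The map $\pi:X_j\to Y$ is an equivariant retraction. Hence $k^{X_j}$ is the direct sum of the functions $f\circ\pi$, for $f\in k^Y$, and of the functions vanishing on $Y$. This gives
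$$D_j=(k^Y/k)\oplus\Pi_j,\qquad\Pi_j=k^{X_j-Y}.$$
We lift $\Pi_j$ by $\delta_x\mapsto\gamma_x$. It remains to lift $k^Y/k$.

In case~2, this module is trivial of dimension $1$, generated by $\delta_{x_i+c_i}\circ\pi$. The function $\delta_{c_i}\circ\pi$ on $E$ is invariant. It is a lift of this generator, because $\delta_{c_i}+\delta_{x_i+c_i}$ is a linear form on $\pi(E_j)=\langle x_i,c_i\rangle$.

In case~3, extend $f\in k^Y$ by zero to $A_i$, and compose with $\pi:E\to A_i$. The constant function $1$ is sent to a linear form, so this defines an equivariant lift of $k^Y/k$. Finally, the classes
$$e_0=\delta_{y_i}+\delta_{y_i+x_i},\qquad e_1=\delta_{y_i},\qquad f_0=\delta_{y_i}+\delta_{y_i+c_i}$$
form a basis of $k^Y/k$ which identifies it with $\Omega_i^1$.\findemo

\npar Write $h(L)=\sum_n\dim_kL^n\,t^n$ for the Hilbert series of a graded vector space $L$. Let $\mathfrak{a}$ be the Green ring of $kW$ with rational coefficients, and denote a module and its class by the same symbol. Let $\eta:\mathfrak{a}((t))\to\Q((t))$ be the $\Q((t))$-linear map which is defined coefficientwise by $\eta(N)=h\big(H^*(W,N)\big)$. Proposition~\ref{formality} says that
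\begin{equation}\label{product}
P_G(t)=\eta\Big(\prod_{j=1}^{14}(1-t^2M_j)^{-1}\Big).
\end{equation}
Set $\Theta_i=\sum_{a\geq0}t^{2a}\Omega_i^a$, and $\Theta_J=\prod_{i\in J}\Theta_i$ for $J\subseteq\{1,2,3\}$. Also set
$$q(t)=(1-t^2)^{-3}\prod_{j=1}^8\big(1-(2^{j-1}-1)t^2\big)^{-1}.$$

\begin{mth}{Lemma}\label{green}
The difference $P_G(t)-q(t)\,\eta(\Theta_1\Theta_2\Theta_3)$ is a $\Q(t)$-linear combination of series $\eta\big(\Theta_J\,k[W/V]\big)$, where $|J|\leq2$, and $V\in\mathcal{S}$ lies in no $\mathcal{S}_i$ with $i\in J$.
\end{mth}
\pf Let $B$, respectively $B_i$, be the $\Q(t)$-span in $\mathfrak{a}((t))$ of the modules $k[W/V]$, for $V\in\mathcal{S}$, respectively $V\in\mathcal{S}_i$. Then $B$ is a finite dimensional $\Q(t)$-algebra, and $B_i$ is an ideal of $B$.

If $V\in\mathcal{S}_i$, then the image of $V$ in $W/K_i$ has order at most $2$. By~\ref{syzygies},
$$\Omega_i^a\,k[W/V]=k[W/V]+a\,\xi ,$$
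where $\xi=2\,k[W/V]$ if $V\leq K_i$, and $\xi=k[W/(V\cap K_i)]$ otherwise. Summing over $a$, we get $\Theta_iB_i\subseteq B_i$.

Let $\beta\in B_i\cap t\,\mathfrak{a}[[t]]$. Then $1+\beta$ is invertible in $\mathfrak{a}[[t]]$. Multiplication by $1+\beta$ is therefore injective on $B$, hence bijective, and it follows that $(1+\beta)^{-1}\in1+B_i$.

If $x_i\in X_j$, this gives $(1-t^2M_j)^{-1}\in(1-t^2)^{-1}(1+B_i)$. If $y_i\in X_j$, then by~\ref{syzygies}
$$(1-t^2M_j)\Theta_i=1-\sum_{a\geq0}a\,t^{2a+2}\,k[W/K_i]-t^2\,\Pi_j\Theta_i\in1+B_i ,$$
so $(1-t^2M_j)^{-1}\in\Theta_i(1+B_i)\subseteq\Theta_i+B_i$. Thus the product in~(\ref{product}) belongs to
$$q(t)\,(\Theta_1+B_1)(\Theta_2+B_2)(\Theta_3+B_3).$$
It differs from $q(t)\Theta_1\Theta_2\Theta_3$ by a combination of terms $\Theta_J\,k[W/V]$ with $|J|\leq2$ and $V\in\mathcal{S}$. If $V\in\mathcal{S}_i$ for some $i\in J$, the inclusion $\Theta_iB_i\subseteq B_i$ allows us to remove $i$ from $J$. The result follows by induction on $|J|$.\findemo

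We now compute the cohomology groups involved. For a graded module $L$, let $L(-m)$ be the same module with degrees raised by $m$.

\begin{mth}{Lemma}\label{cohomology}
Let $V=V'\times V''$ be an elementary abelian $2$-group, with $|V''|=2$. Let $z$ be the linear form with kernel $V'$, and $\ell$ be a non zero linear form vanishing on $V''$. Let $N$ be a finite $kV'$-module, inflated to $V$, and set $L=H^*(V',N)$. Then there is an exact sequence of graded $k[\ell]$-modules
\begin{multline*}
0\to\bigoplus_{\alpha=1}^aL/\ell^\alpha L\to H^*\big(V,N\otimes\Omega^a(\ell,z)\big)\\
\to\bigoplus_{\alpha=1}^a{\rm Ann}_L(\ell^\alpha)(1-\alpha)\;\oplus\;\bigoplus_{m\geq a}L(-m)\to0 .
\end{multline*}
Moreover there is a rational function $\sigma(t)$, independent of all the data, such that
\begin{multline}\label{sum}
\sum_{a\geq0}t^{2a}\,h\Big(H^*\big(V,N\otimes\Omega^a(\ell,z)\big)\Big)\\
=\sigma(t)\,h(L)+\frac1{t(1-t)}\sum_{\alpha\geq1}t^{2\alpha}\,h(L/\ell^\alpha L).
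\end{multline}
\end{mth}
\pf We have $H^*(V,N)=L[z]$. Tensor the exact sequence $0\to k^a\to\Omega^a(\ell,z)\to k^{a+1}\to0$ with $N$. The connecting homomorphism is
$$\partial:\bigoplus_{j=0}^aL[z]\,e_j\to\bigoplus_{j=0}^{a-1}L[z]\,f_j,\qquad
\partial(e_j)=\ell f_j+zf_{j-1}.$$
The cohomology of $N\otimes\Omega^a(\ell,z)$ is an extension of the kernel of $\partial$ by its cokernel. Give weight $i+j$ to $Lz^ie_j$ and to $Lz^if_j$. Then $\partial$ preserves weights. In weight $m$ it is given by
$$\sum_{j=0}^{\min(a,m)}g_jz^{m-j}e_j\;\longmapsto\sum_{j=0}^{\min(a-1,m)}(\ell g_j+g_{j+1})z^{m-j}f_j ,$$
where $g_j\in L$, and $g_{m+1}=0$ if $m<a$.

If $m\geq a$, this map is surjective. Its kernel is defined by $g_j=\ell^jg_0$, so it is isomorphic to $L(-m)$. If $m<a$, the kernel is defined by the same equations together with $\ell^{m+1}g_0=0$. The cokernel is then isomorphic to $L/\ell^{m+1}L$, through $\sum_jg_jz^{m-j}f_j\mapsto\sum_j\ell^{m-j}g_j$. Setting $\alpha=m+1$ gives the exact sequence.

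Now multiply the Hilbert series by $t^{2a}$ and sum over $a$. The terms of index $\alpha$ occur with total coefficient $\omega_\alpha$, and $L$ occurs with total coefficient $\omega_\infty$, where
$$\omega_\alpha=\frac{t^{2\alpha}}{1-t^2},\qquad\omega_\infty=\frac1{(1-t)(1-t^3)} .$$
Moreover $t^\alpha h\big({\rm Ann}_L(\ell^\alpha)\big)=h(L/\ell^\alpha L)-(1-t^\alpha)h(L)$. Formula~(\ref{sum}) follows, with $\sigma(t)=\omega_\infty-t^{-1}\sum_{\alpha\geq1}\omega_\alpha(1-t^\alpha)$.\findemo

\npar\label{klein} Take $|V|=4$ and $N=k$. Then $L=k[\ell]$, so the right hand term of the exact sequence is free over $k[\ell]$, and the sequence splits. With the convention $\ell^\infty=0$, it follows that
$$\bigoplus_{a\geq0}H^*\big(V,\Omega^a(\ell,z)\big)(-2a)$$
is a direct sum of shifts of the modules $k[\ell]/(\ell^\alpha)$, for $1\leq\alpha\leq\infty$. The generating series of the shifts of $k[\ell]/(\ell^\alpha)$ is $\omega_\alpha$.

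\begin{mth}{Proposition}\label{formula}
Set
$$\Psi(t)=\sum_{\alpha,\beta,\gamma\geq1}t^{2(\alpha+\beta+\gamma)}\,
h\Big(k[u,v]/\big(u^\alpha,v^\beta,(u+v)^\gamma\big)\Big).$$
Then
$$P_G(t)-\frac{q(t)}{t(1-t)(1-t^2)^2}\,\Psi(t)\;\in\;\Q(t).$$
\end{mth}
\pf We first show that the series listed in Lemma~\ref{green} are rational. By Shapiro's lemma, such a series is the sum over $(a_i)_{i\in J}$ of the terms
$$t^{2\sum a_i}\,h\Big(H^*\big(V,\textstyle\bigotimes_{i\in J}\Omega_i^{a_i}\big)\Big),$$
and $V$ maps onto $W/K_i$ for each $i\in J$. If $|J|\leq1$, it is rational by the K\"unneth formula and~\ref{klein}.

Suppose that $J=\{i,j\}$, and let $l$ be the third index. Then $V$ is an intersection of kernels of forms in $U_l\subseteq\langle u,v,z_l\rangle$. So on $V$ the forms $z_i,z_j$ are independent modulo $\langle\ell_i,\ell_j\rangle$. The forms $\ell_i$ and $\ell_j$ are non zero on $V$, but they may coincide. Complete the set $\{z_i,z_j,\ell_i,\ell_j\}$ to a basis of the dual of $V$, and apply~(\ref{sum}) with $(\ell,z)=(\ell_j,z_j)$ and $N=\Omega_i^a$. By the K\"unneth formula and~\ref{klein}, the result is a $\Q(t)$-linear combination of
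$$\sum_{1\leq\alpha\leq\infty}\omega_\alpha\,h\big(k[\ell_i]/(\ell_i^\alpha)\big)
\quad\hbox{and}\quad
\sum_{1\leq\alpha\leq\infty}\;\sum_{\beta\geq1}\omega_\alpha t^{2\beta}\,
h\big(k[\ell_i,\ell_j]/(\ell_i^\alpha,\ell_j^\beta)\big).$$
The last Hilbert series is $(1-t^\alpha)(1-t^\beta)/(1-t)^2$ if $\ell_i\neq\ell_j$ on $V$, and $(1-t^{\min(\alpha,\beta)})/(1-t)$ otherwise, where $t^\infty=0$. In both cases the sums are rational.

It remains to compute $\eta(\Theta_1\Theta_2\Theta_3)$. Apply~(\ref{sum}) with
$$V=W,\quad V'=\Ker z_3\cong W/K_1\times W/K_2,\quad(\ell,z)=(u+v,z_3),\quad N=\Omega_1^a\otimes\Omega_2^b .$$
By the K\"unneth formula and~\ref{klein}, the $k[u,v]$-module
$$\bigoplus_{a,b}H^*(V',\Omega_1^a\otimes\Omega_2^b)(-2a-2b)$$
is a direct sum of shifts of the modules $k[u,v]/(u^\alpha,v^\beta)$, for $1\leq\alpha,\beta\leq\infty$, with generating series $\omega_\alpha\omega_\beta$. Its Hilbert series is rational. Hence, modulo $\Q(t)$, the series $\eta(\Theta_1\Theta_2\Theta_3)$ is equal to
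$$\frac1{t(1-t)}\sum_{1\leq\alpha,\beta\leq\infty}\;\sum_{\gamma\geq1}\omega_\alpha\omega_\beta\,t^{2\gamma}\,
h\Big(k[u,v]/\big(u^\alpha,v^\beta,(u+v)^\gamma\big)\Big).$$
If $\alpha$ or $\beta$ is infinite, the quotient is by powers of at most two independent linear forms, and these terms have a rational sum. The other terms give $\Psi(t)/\big(t(1-t)(1-t^2)^2\big)$. We conclude by Lemma~\ref{green}.\findemo

\npar We can now prove Theorem~\ref{transcendental}. The series $\Psi(t)$ has integer coefficients of polynomial growth. It is not rational, by Proposition~\ref{irrational} below, so its radius of convergence is $1$. By the P\'olya--Carlson theorem (\cite{carlson}), a power series with integer coefficients and radius of convergence $1$ is either rational, or has the unit circle as a natural boundary. So the unit circle is a natural boundary for $\Psi(t)$.

By Proposition~\ref{formula}, we have $P_G=R_1+R_2\Psi$, where $R_1$ and $R_2\neq0$ are rational functions. Hence $P_G$ is meromorphic on the open unit disc, with the same natural boundary. An algebraic function has only finitely many singularities, so $P_G$ is transcendental.\findemo

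\appendix
\section{Three powers of linear forms in characteristic~2}

Han's theorem (\cite{han}) determines all the Hilbert series which occur in $\Psi(t)$. We only need the case of three equal exponents, and we include a direct proof of it. Set $w=u+v$.

\begin{mth}{Lemma}\label{diagonal}
Let $m$ be a power of $2$, and let $m\leq\alpha<2m$. Then
$$(1-t)^2\,h\big(k[u,v]/(u^\alpha,v^\alpha,w^\alpha)\big)=1-3t^\alpha+t^{2m}+t^{3\alpha-2m}.$$
\end{mth}
\pf Since $u^m+v^m+w^m=0$, the $2\times2$ minors of the matrix
$$\begin{pmatrix}u^{2m-\alpha}&(vw)^{\alpha-m}\\
v^{2m-\alpha}&(uw)^{\alpha-m}\\
w^{2m-\alpha}&(uv)^{\alpha-m}\end{pmatrix}$$
are $u^\alpha$, $v^\alpha$ and $w^\alpha$. They generate an ideal of depth $2$. By the Hilbert--Burch theorem (\cite{eisenbud}, Theorem~20.15), the two columns form a basis of the module of relations between these three elements. These relations have degrees $2m$ and $3\alpha-2m$.\findemo

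\begin{mth}{Proposition}\label{irrational}
The series $\Psi(t)$ is not rational.
\end{mth}
\pf By Fatou's lemma (\cite{fatou}), a rational series in $\Z[[t]]$ is a quotient of two integer polynomials, with a denominator of constant term $1$. So it is enough to show that the image of $\Psi$ in $\F_3[[t]]$ is not rational.

The polynomial ring $k[u,v]$ has a graded automorphism which permutes $u,v,w$ cyclically. Hence the term of index $(\alpha,\beta,\gamma)$ in $\Psi$ is invariant under cyclic permutations of the indices. Modulo $3$, only the terms with $\alpha=\beta=\gamma$ remain. By Lemma~\ref{diagonal},
$$(1-t)^2\Psi(t)\equiv\frac{t^6}{1-t^6}+\sum_{m=1,2,4,\ldots}\;\sum_{\alpha=m}^{2m-1}\big(t^{6\alpha+2m}+t^{9\alpha-2m}\big)\pmod3 .$$
Set $\Lambda_d=\sum_{e\geq0}t^{2^ed}$. The double sum is equal to
$$\frac{\Lambda_8-\Lambda_{14}}{1-t^6}+\frac{\Lambda_7-\Lambda_{16}}{1-t^9}.$$
Now $\Lambda_{14}=\Lambda_7-t^7$ and $\Lambda_{16}=\Lambda_8-t^8$. So, up to an element of $\F_3(t)$, the image of $(1-t)^2\Psi(t)$ is
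$$\frac{t^6-t^9}{(1-t^6)(1-t^9)}\,(\Lambda_8-\Lambda_7).$$
The first factor is a non zero element of $\F_3(t)$. The series $\Lambda_8-\Lambda_7$ has infinitely many non zero coefficients modulo $3$, and arbitrarily long runs of zero coefficients. These coefficients cannot satisfy a linear recurrence, so $\Lambda_8-\Lambda_7$ is not rational over $\F_3$.\findemo

\end{document}
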